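\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}

\newcommand{\mfK}{\mathfrak K}
\newcommand{\Pbar}{\overline{P}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{data}[theorem]{Data}
\newtheorem{defconv}[theorem]{Definition and Conventions}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[A Koszul-linear homotopy and a matrix factorization]{A Koszul-linear homotopy yields\\ Kustin's matrix factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $f$ is a regular element of a commutative Noetherian ring $P$ and that $\mfK$ is a complete intersection ideal of grade four. Starting from a length four DG-algebra resolution of $P/(\mfK:f)$ with Poincar\'e duality, Kustin constructed a homotopy $X$, a matrix factorization of $f$, and a resolution of $P/(\mfK,f)$ over $P/(f)$. We give a short, self-contained proof of all three results under the same hypotheses. The map $X$ is obtained by making a homotopy linear over the Koszul complex; divided powers are not needed. The matrix factorization and the resolution then follow from the square of one $2\times2$ block matrix.
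\end{abstract}

\maketitle

\section{Introduction.}

Fix a regular element $f$ in a commutative Noetherian ring $P$, and write $\Pbar=P/(f)$. If the ideal $\mfK$ is generated by a regular sequence, then a Koszul complex $K$ resolves $P/\mfK$ over $P$. The problem considered here is to resolve $\Pbar/\mfK\Pbar$ over $\Pbar$, and to write down the matrix factorization of $f$ which forms the periodic part of the resolution.

The problem arises in the study of Frobenius powers of the maximal ideal of a hypersurface ring. Diagonal hypersurfaces in three variables are treated in \cite{KuU,KRV}, and general hypersurfaces in three variables are treated in \cite{MRR}. Kustin \cite{Ku22} solved the problem when $\mfK$ has grade four and $P/(\mfK:f)$ has a length four resolution $M$ which is a DG-algebra with Poincar\'e duality. His formulas involve the comparison map $\alpha:K\to M$, its adjoint $\beta:M\to K$, and a map $X:M_1\to M_2$ which is subject to five equations. He proves that $X$ exists, that every such $X$ gives a matrix factorization, and that this factorization is the tail of an explicit resolution \cite[Thms.~7.3, 3.4, and 10.1]{Ku22}. These statements are Theorems~\ref{exists}, \ref{MF}, and \ref{res} below. The statements are Kustin's; our contribution is the proof.

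There are two simplifications. The first concerns the existence of $X$. In \cite[Sects.~5--7]{Ku22}, the difficult equation \ref{MF}.(c) is solved first, by means of an auxiliary complex with divided powers. The solution is then adjusted by a divisibility argument, which requires a special choice of generators for $\mfK$. We do not solve that equation directly. Instead, we lift $\beta(1)-\alpha\beta$ through the differential of $M$, and correct the lift by a triangular matrix in order to have
\[
\beta\bigl(x\cdot X(x)\bigr)=0\qquad\text{for all }x\in M_1.
\]
This makes the map $h:M\to M$, which consists of $X$ and its adjoint, linear over $K$. The error in \ref{MF}.(c) is then annihilated by $\mfK$, so it is zero.

The second simplification replaces the entry by entry verifications of \cite[Sects.~8--10]{Ku22}. Write $f=r\beta(1)+d(\sigma)$ with $\sigma\in K_1$, and let $\partial$ be the sum of the differential $d$ and multiplication by $\sigma$. Then
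\[
\begin{bmatrix}\partial+rh&\alpha\\ r\beta&-\partial\end{bmatrix}^2=f\qquad\text{on }M\oplus K.
\]
Both of Kustin's matrix factorizations, and both of his resolutions, are obtained from this identity by canceling invertible blocks. His auxiliary maps $Y$ and $W$ appear as the correction terms in Schur complements.

Several ingredients come from earlier work. Maps like $X$ first occur as the higher order multiplications of Palmer Slattery \cite{Sl93} and Kustin \cite{Ku94}, over local rings in which $2$ is a unit. The fact that $h$ anticommutes with $\sigma$ is \cite[Lem.~8.2.(a)]{Ku22}, where it is deduced from the five equations. Our construction rests on the converse implication. VandeBogert \cite[Sect.~4]{V} applies Kustin's divided power method to a Koszul complex of length three, and obtains an identity similar to our condition on $x\cdot X(x)$. The use of a mapping cone is the standard technique of linkage \cite{PS}. The passage from this cone to a resolution over $\Pbar$ is Shamash's construction \cite{Sh}, and the same route is taken in \cite[Sect.~10]{Ku22}. No result from any of these papers is assumed in our proofs.

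\tableofcontents

\section{Conventions and two standard lemmas.}

\begin{chunk}
A \emph{DG-algebra} over $P$ is a complex $(F,d)$ of finitely generated free modules, with $F_0=P$, together with a unitary, associative, graded-commutative product for which elements of odd degree square to zero and
\[
d(xy)=d(x)y+(-1)^ix\,d(y)\qquad\text{for }x\in F_i.
\]
A DG-algebra of length four has \emph{Poincar\'e duality} if $F_4\cong P$ and multiplication induces isomorphisms $F_i\cong\Hom_P(F_{4-i},F_4)$. In this case we fix an isomorphism $[-]:F_4\to P$. Since $F_5=0$,
\begin{equation}\label{parts}
d(x)\,y=(-1)^{i+1}x\,d(y)\qquad\text{for }x\in F_i\text{ and }y\in F_{5-i}.
\end{equation}
In a formula involving maps, an element stands for left multiplication by that element.
\end{chunk}

\begin{chunk}\label{adjoint}
If $\gamma:F\to F'$ is a $P$-linear map of degree zero between two such algebras, then its \emph{adjoint} $\gamma^*:F'\to F$ is defined by $[\gamma^*(y)\,x]=[y\,\gamma(x)]$. It follows from (\ref{parts}) that the adjoint of a map of complexes is a map of complexes.
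\end{chunk}

The first lemma is Gaussian elimination. The second is the case of Shamash's construction \cite{Sh} (see also \cite[Sect.~7]{Ei80}) in which the homotopy squares to zero. Both are well known; we include the proofs for completeness.

\begin{lemma}\label{cancel}
Let $D$ be an endomorphism of a $P$-module $V=A\oplus B\oplus G$ with $D^2=c$ for some $c\in P$. Write $D_{BA}:A\to B$, and so on, for the blocks of $D$. If $D_{BA}$ is an isomorphism, then
\[
D'=D_{GG}-D_{GA}D_{BA}^{-1}D_{BG}
\]
satisfies $(D')^2=c$. If, in addition, $(V,D)$ is a complex and the decomposition is graded, then $(G,D')$ is a complex with the same homology.
\end{lemma}

\begin{proof}
The map $D$ is injective on $A$, and $V=A\oplus D(A)\oplus G$. The submodule $S=A\oplus D(A)$ is stable under $D$, and it is exact if $D^2=0$. For $v\in G$, put $a=D_{BA}^{-1}D_{BG}(v)$. Then $D(v)-D(a)\in D'(v)+A$. Thus $D'$ is the map which $D$ induces on $V/S\cong G$, and both assertions follow.
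\end{proof}

\begin{lemma}\label{shamash}
Let $f$ be a regular element of $P$, and let $(L,\ell)$ be a free resolution of a $P$-module $H$. Suppose that $\rho:L\to L$ has degree one and that $D=\ell+\rho$ satisfies $D^2=f$. Put
\[
T_n=L_n\oplus L_{n-2}\oplus L_{n-4}\oplus\cdots,
\]
and let $t_n:T_n\to T_{n-1}$ be $\ell$ on $L_n$ and $D$ on $T_{n-2}$. Then $\overline T=T\otimes_P\Pbar$ is a free $\Pbar$-resolution of $H/fH$.
\end{lemma}

\begin{proof}
One obtains $t_n(x)$ from $D(x)$ by deleting the component in $L_{n+1}$. Hence $t_nt_{n+1}(u+y)=fy$ for $u\in L_{n+1}$ and $y\in T_{n-1}$. So $\overline T$ is a complex, and clearly $\mathrm H_0(\overline T)=H/fH$.

Let $x\in T_n$, with $n\ge1$, satisfy $t_n(x)=fy$ for some $y\in T_{n-1}$. After subtracting $t_{n+1}(y)$ from $x$, we may assume that $t_n(x)=0$. Then $D(x)\in L_{n+1}$, so $fx=D^2(x)\in L_n\oplus L_{n+2}$. Since $f$ is regular, $x\in L_n$. Now $\ell(x)=0$; therefore $x=\ell(u)=t_{n+1}(u)$ for some $u\in L_{n+1}$.
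\end{proof}

\section{The matrix factorizations.}

\begin{data}\label{data}
The ring $P$ is commutative and Noetherian, $f\in P$ is regular, and $\mfK$ is generated by a regular sequence of four elements. The complex $(M,d)$ is a length four free resolution of $P/(\mfK:f)$ such that
\begin{enumerate}[\rm(a)]
\item $M$ is a DG-algebra with Poincar\'e duality, and
\item $M_1=M_{1,1}\oplus M_{1,2}$, where both summands are free, $M_{1,1}$ has rank four, and $d(M_{1,1})=\mfK$.
\end{enumerate}
\end{data}

\begin{defconv}\label{defs}
Let $(K,d)$ be the Koszul complex of the map $d:M_{1,1}\to P$. It is a DG-algebra with Poincar\'e duality, and it resolves $P/\mfK$ because $\mfK$ has grade four. The identification $\alpha_1:K_1\to M_{1,1}$ extends uniquely to a map of DG-algebras $\alpha:K\to M$. Put
\[
\beta=\alpha^*:M\to K,\qquad b=\beta(1)\in P,\qquad \pi=b-\alpha\beta:M\to M.
\]
We view $M$ as a $K$-module by way of $\alpha$. A $P$-linear map $\gamma$ of degree $j$ is \emph{$K$-linear} if $\gamma e=(-1)^je\gamma$ for all $e\in K_1$.

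Let $M_{3,1}$ and $M_{3,2}$ be the annihilators in $M_3$ of $M_{1,2}$ and $M_{1,1}$, respectively. By duality, $M_3=M_{3,1}\oplus M_{3,2}$ and $M_{3,j}\cong\Hom_P(M_{1,j},M_4)$. The projection of $M_i$ onto $M_{i,j}$ is called $p_{i,j}$.

Choose any $r\in P$ and $\sigma\in K_1$ with
\begin{equation}\label{f}
f=rb+d(\sigma),
\end{equation}
and let $s$ be left multiplication by $\sigma$, on $K$ and on $M$. Define
\[
Y=-s\,\alpha_1^{-1}p_{1,1}\,d:M_2\to K_2
\quad\text{and}\quad
W=d\,(\beta|_{M_{3,1}})^{-1}s:K_2\to M_2.
\]
Observation~\ref{basic} shows that $r$ and $\sigma$ exist and that $\beta|_{M_{3,1}}:M_{3,1}\to K_3$ is invertible. Finally, for $X:M_1\to M_2$, define $X^\dagger:M_2\to M_3$ by
\[
X^\dagger(\theta)\,x=\theta\,X(x)\qquad\text{for }\theta\in M_2\text{ and }x\in M_1.
\]
\end{defconv}

\begin{theorem}\label{MF}
In the setting of {\rm\ref{data}} and {\rm\ref{defs}}, let $X:M_1\to M_2$ be any $P$-linear map with the following properties:
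\begin{enumerate}[\rm(a)]
\item $X\alpha=0$ on $K_1$,
\item $dX=\pi$ on $M_1$,
\item $Xd+dX^\dagger=\pi$ on $M_2$,
\item $X^\dagger X=0$, and
\item $X^\dagger\alpha=0$ on $K_2$.
\end{enumerate}
Then each of the following pairs of maps is a matrix factorization of $f$; that is, both compositions are multiplication by $f$.

\smallskip\noindent{\rm M.F.1.} The maps $g_\ev:G_\ev\to G_\od$ and $g_\od:G_\od\to G_\ev$, where
\[
G_\ev=M_{1,2}\oplus K_2\oplus M_3\oplus K_4,\qquad G_\od=M_2\oplus K_3\oplus M_4,
\]
\[
g_\ev=\begin{bmatrix} rX+s&\alpha&d&0\\ 0&-s&r\beta&-d\\ 0&0&s&\alpha\end{bmatrix},
\qquad
g_\od=\begin{bmatrix} p_{1,2}\,d&0&0\\ r\beta-Y&-d&0\\ rX^\dagger+s&\alpha&d\\ 0&-s&r\beta\end{bmatrix}.
\]

\smallskip\noindent{\rm M.F.2.} If $r$ is a unit, the maps $\acute g_\ev:\acute G_\ev\to\acute G_\od$ and $\acute g_\od:\acute G_\od\to\acute G_\ev$, where
\[
\acute G_\ev=M_{1,2}\oplus K_2\oplus M_{3,2},\qquad \acute G_\od=M_2,
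\]
\[
\acute g_\ev=\begin{bmatrix} rX+s&\ \alpha+r^{-1}W&\ d\end{bmatrix},
\qquad
\acute g_\od=\begin{bmatrix} p_{1,2}\,d\\ r\beta-Y\\ p_{3,2}(rX^\dagger+s)\end{bmatrix}.
\]
\end{theorem}

\begin{remarks}
$ $
\begin{enumerate}[\rm(a)]
\item We construct $X$ in Section~\ref{secX} and prove Theorem~\ref{MF} in Section~\ref{secMF}. The notation of \ref{data} and \ref{defs} remains in force throughout.
\item In \cite{Ku22} the differentials of $M$ and $K$ are called $m_i$ and $k_i$, and $b$ is called $\beta_0(1)$. Right multiplication by $\sigma$ is called $w_i$ on $M_i$ and $z_i$ on $K_i$; each of these maps is $(-1)^is$. After these substitutions, the matrices in Theorems~\ref{MF} and \ref{res} agree with Kustin's, entry for entry.
\item Data~\ref{data} is the hypothesis of \cite[Data~3.1]{Ku22}, except that divided powers are not mentioned. As in that paper, the algebra structure on $M$ is part of the given data. It is available whenever $M_0=P$, $M_4\cong P$, and the resolution $M$ is isomorphic to its dual \cite[Thm.~4.6]{KuDG}.
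\end{enumerate}
\end{remarks}

\section{Calculations with $\alpha$ and $\beta$.}

\begin{observation}\label{basic}
$ $
\begin{enumerate}[\rm(a)]
\item The maps $\beta$ and $\pi$ are $K$-linear maps of complexes. They satisfy $\beta\alpha=b$, $\pi\alpha=0$, and $\beta\pi=0$.
\item If $\theta\in M_i$ and $\theta'\in M_{4-i}$, then $\pi(\theta)\theta'=\theta\pi(\theta')$. The map $\pi$ vanishes on $M_0$ and on $M_4$.
\item The kernel of $\beta$ on $M_3$ is $M_{3,2}$, and $\beta$ restricts to isomorphisms $M_{3,1}\to K_3$ and $M_4\to K_4$.
\item The element $f$ belongs to $(b)+\mfK$.
\end{enumerate}
\end{observation}

\begin{proof}
(a) By \ref{adjoint}, $\beta$ is a map of complexes. It is $K$-linear because
\[
[\beta(\theta\phi)\psi]=[\theta\,\alpha(\phi\psi)]=[\beta(\theta)\phi\psi]
\]
for $\theta\in M$ and $\phi,\psi\in K$ with degrees adding to four. In particular, $\beta\alpha(\phi)=\beta(1)\phi$. The assertions about $\pi$ follow.

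(b) Both $[\pi(\theta)\theta']$ and $[\theta\pi(\theta')]$ equal $b[\theta\theta']-[\beta(\theta)\beta(\theta')]$. Also, $\pi(1)=0$; now take $\theta'=1$.

(c) Poincar\'e duality identifies $\beta:M_i\to K_i$ with the dual of $\alpha:K_{4-i}\to M_{4-i}$, and $\alpha$ maps $K_1$ and $K_0$ isomorphically onto $M_{1,1}$ and $M_0$.

(d) Lift $f:P/(\mfK:f)\to P/\mfK$ to a map of complexes $\gamma:M\to K$ with $\gamma(1)=f$, and put $r=\gamma^*(1)$. The map of complexes $\gamma^*-r\alpha:K\to M$ vanishes in degree zero, so it equals $d\tau+\tau d$ for some homotopy $\tau$. Evaluate at the element $\omega\in K_4$ with $[\omega]=1$. Since $M_5=0$ and $d(\omega)\in\mfK K_3$, we obtain $f-rb=[\tau d(\omega)]\in\mfK$.
\end{proof}

\begin{lemma}\label{zero}
If $\theta$ is a cycle of $M$ and $K_1\theta=0$, then $\theta=0$.
\end{lemma}

\begin{proof}
For $e\in K_1$ one has $d(e)\theta=d(e\theta)+e\,d(\theta)=0$. Thus $\mfK\theta=0$, and $\mfK$ contains a regular element.
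\end{proof}

\section{A homomorphism $X$ with all five properties exists.}\label{secX}

\begin{chunk}\label{h}
Given $X:M_1\to M_2$, let $h:M\to M$ be $X$ on $M_1$, be $X^\dagger$ on $M_2$, and be zero in the other degrees. For $x\in M_1$, $\theta\in M_2$, $e\in K_1$, and $\phi\in K_2$, the definitions give
\[
[\beta X(x)\cdot\phi]=[X^\dagger\alpha(\phi)\cdot x]
\quad\text{and}\quad
[\beta X^\dagger(\theta)\cdot e]=[\theta\cdot X\alpha(e)].
\]
Thus \ref{MF}.(e) is equivalent to $\beta X=0$, and \ref{MF}.(a) is equivalent to $\beta X^\dagger=0$. When both properties hold, $h\alpha=0$ and $\beta h=0$.
\end{chunk}

In the next lemma, the implication (i)$\Rightarrow$(iii) is used to construct $X$. The implication (iii)$\Rightarrow$(ii) makes the later sections apply to every $X$ with the five properties. The last paragraph of the proof follows \cite[Lems.~7.2 and 8.2.(a)]{Ku22}.

\begin{lemma}\label{linear}
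Suppose that $X$ has properties {\rm(a)}, {\rm(b)}, and {\rm(e)} of Theorem~{\rm\ref{MF}}. Then the following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $K_1\cdot\bigl(xX(y)+yX(x)\bigr)=0$ for all $x,y\in M_1$;
\item $h$ is $K$-linear;
\item $X$ has property {\rm\ref{MF}.(c)}.
\end{enumerate}
If they hold, then $dh+hd=\pi$ and $h^2=0$; in particular, $X$ has property {\rm\ref{MF}.(d)}.
\end{lemma}

\begin{proof}
Put $\delta=dh+hd-\pi$ and, for $e\in K_1$, put $\eta_e=he+eh$. The map $\pi$ commutes with $d$ and $e$, and $d\circ e+e\circ d$ is the scalar $d(e)$. Therefore,
\begin{equation}\label{commute}
d\delta=\delta d\qquad\text{and}\qquad d\eta_e-\eta_ed=\delta e-e\delta.
\end{equation}

The map $\delta$ vanishes on $M_i$ for $i\ne2$. For $i=0,4$ this is \ref{basic}.(b), and for $i=1$ it is \ref{MF}.(b). For $\zeta\in M_3$ and $x\in M_1$, use (\ref{parts}) and \ref{basic}.(b):
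\[
X^\dagger(d\zeta)\,x=d(\zeta)\,X(x)=\zeta\,dX(x)=\zeta\,\pi(x)=\pi(\zeta)\,x.
\]
Hence (iii) is equivalent to $\delta=0$.

The map $\eta_e$ vanishes on $M_i$ for $i\neq1$. Indeed, it has degree two, $\eta_e(1)=X\alpha(e)=0$, and $\eta_e(\theta)=eX^\dagger(\theta)=-\theta\,X\alpha(e)=0$ for $\theta\in M_2$. For $x,y\in M_1$,
\[
\eta_e(x)\,y=X^\dagger(ex)\,y+eX(x)\,y=e\bigl(xX(y)+yX(x)\bigr).
\]
Hence (i) and (ii) each say that $\eta_e=0$ for all $e$.

Assume (ii). By (\ref{commute}), $\delta$ commutes with $d$ and with every $e$. So, for $\theta\in M_2$,
\[
d\delta(\theta)=\delta(d\theta)=0\qquad\text{and}\qquad e\,\delta(\theta)=\delta(e\theta)=0.
\]
Lemma~\ref{zero} gives $\delta(\theta)=0$, which is (iii).

Assume (iii). Then $\eta_e$ commutes with $d$ by (\ref{commute}). So does $h^2$, because \ref{h} gives $dh^2-h^2d=\pi h-h\pi=bh-bh=0$. Both $\eta_e$ and $h^2$ vanish on $M_i$ for $i\ne1$; so both send $M_1$ to cycles of $M_3$. These cycles are killed by $\beta$, since $\beta h=0$ and $\beta$ is $K$-linear. By \ref{basic}.(c) they are annihilated by $K_1$. Lemma~\ref{zero} gives $\eta_e=0$ and $h^2=0$.
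\end{proof}

\begin{theorem}\label{exists}
There is a map $X:M_1\to M_2$ with properties {\rm(a)--(e)} of Theorem~{\rm\ref{MF}}.
\end{theorem}

\begin{proof}
Let $x_1,\dots,x_m$ be a basis of $M_{1,2}$. We first lift $\pi$. Since $d\pi(x_i)=\pi d(x_i)=0$, there is $\theta_i\in M_2$ with $d(\theta_i)=\pi(x_i)$. The element $\beta(\theta_i)$ is a cycle, because $\beta\pi=0$. As $K$ is acyclic and $\beta(M_3)=K_3$, there is $\zeta_i\in M_3$ with $\beta(\theta_i)=d\beta(\zeta_i)$. Define $X_0:M_1\to M_2$ to be zero on $M_{1,1}$ and to send $x_i$ to $\theta_i-d(\zeta_i)$. Since $\pi$ also vanishes on $M_{1,1}$,
\begin{equation}\label{lift}
X_0(M_{1,1})=0,\qquad dX_0=\pi|_{M_1},\qquad \beta X_0=0.
\end{equation}

Next we correct $X_0$. The bilinear map
\[
\mu:M_1\times M_1\to K_3,\qquad \mu(x,y)=\beta\bigl(xX_0(y)\bigr),
\]
vanishes when either argument is in $M_{1,1}$, by (\ref{lift}) and the $K$-linearity of $\beta$. Each $\mu(x,x)$ is a cycle, since elements of degree one square to zero:
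\[
d\mu(x,x)=d(x)\,\beta X_0(x)-\beta\bigl(x\,\pi(x)\bigr)
=\beta\bigl(x\cdot\alpha\beta(x)\bigr)=\beta(x)\beta(x)=0.
\]
It follows that each $\mu(x,y)+\mu(y,x)$ is a cycle as well. The module of cycles in $K_3$ is $d(K_4)=d\beta(M_4)$. So there is an upper triangular matrix $(c_{ij})$, with entries in $M_4$, such that
\[
d\beta(c_{ii})=\mu(x_i,x_i)\qquad\text{and}\qquad
d\beta(c_{ij})=\mu(x_i,x_j)+\mu(x_j,x_i)\quad\text{for }i<j.
\]
Use duality to define $U:M_1\to M_{3,2}$ by $U(M_{1,1})=0$ and $x_iU(x_j)=c_{ij}$. Then $\beta U=0$, and $d\beta\bigl(xU(x)\bigr)=\mu(x,x)$ for all $x\in M_1$.

Put $X=X_0+dU$. This map still satisfies (\ref{lift}), so it has properties (a), (b), and (e); see \ref{h}. By the product rule,
\[
\beta\bigl(xX(x)\bigr)=\mu(x,x)+d(x)\,\beta U(x)-d\beta\bigl(xU(x)\bigr)=0.
\]
Thus $K_1\cdot xX(x)=0$ for all $x\in M_1$, by \ref{basic}.(c). Replace $x$ by $x+y$ to obtain condition (i) of Lemma~\ref{linear}. That lemma supplies properties (c) and (d).
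\end{proof}

\section{One identity proves Theorem~\ref{MF}.}\label{secMF}

From now on, $X$ is any map with properties (a)--(e) of Theorem~\ref{MF}, and $h$ is as in \ref{h}. Put $\partial=d+s$, on $M$ and on $K$.

\begin{lemma}\label{square}
The endomorphism
\[
D=\begin{bmatrix}\partial+rh&\alpha\\ r\beta&-\partial\end{bmatrix}
\]
of $M\oplus K$ satisfies $D^2=f$.
\end{lemma}

\begin{proof}
The product rule gives $\partial^2=d(\sigma)$. The maps $\alpha$ and $\beta$ commute with $\partial$, because they are $K$-linear maps of complexes. By \ref{h} and Lemma~\ref{linear},
\[
h\alpha=0,\qquad\beta h=0,\qquad h^2=0,\qquad \partial h+h\partial=\pi.
\]
Therefore,
\[
D^2=\begin{bmatrix} d(\sigma)+r\pi+r\alpha\beta&0\\ 0&r\beta\alpha+d(\sigma)\end{bmatrix},
\]
and each diagonal entry is $rb+d(\sigma)=f$.
\end{proof}

\begin{chunk}\label{MF1}{\it Proof of {\rm M.F.1}.}
Apply Lemma~\ref{cancel} to $D$, with
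\[
A=K_0\oplus K_1,\qquad B=M_0\oplus M_{1,1},\qquad G=G_\ev\oplus G_\od.
\]
The block $D_{BA}$ is the isomorphism $\alpha:A\to B$. The block $D_{GA}$ has the single component $-s:K_1\to K_2$, and the only component of $D_{BG}$ with target $M_{1,1}$ is $p_{1,1}d:M_2\to M_{1,1}$. Hence $D_{GA}D_{BA}^{-1}D_{BG}$ has the single component $Y:M_2\to K_2$. On the other hand, the entries of $D_{GG}$ are those of $g_\ev$ and $g_\od$, with the term $-Y$ omitted. So $D'$ is $g_\ev$ on $G_\ev$ and $g_\od$ on $G_\od$, and $(D')^2=f$. \qed
\end{chunk}

\begin{chunk}\label{MF2}{\it Proof of {\rm M.F.2}.}
Apply Lemma~\ref{cancel} to $D'$, with
\[
A=M_{3,1}\oplus M_4,\qquad B=K_3\oplus K_4,\qquad \acute G=\acute G_\ev\oplus\acute G_\od.
\]
The block $D'_{BA}$ is $r\beta$, which is an isomorphism by \ref{basic}.(c). Since $\beta(M_{3,2})=0$, the block $D'_{B\acute G}$ has the single component $-s:K_2\to K_3$. The only component of $D'_{\acute GA}$ with source $M_{3,1}$ is $d:M_{3,1}\to M_2$. Thus the lemma adds
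\[
-d\,(r\beta|_{M_{3,1}})^{-1}(-s)=r^{-1}W:K_2\to M_2
\]
to $D'_{\acute G\acute G}$. The result is $\acute g_\ev$ on $\acute G_\ev$ and $\acute g_\od$ on $\acute G_\od$. \qed
\end{chunk}

\section{The two factorizations are the tails of resolutions over $P/(f)$.}

\begin{theorem}\label{res}
Retain the hypotheses of Theorem~{\rm\ref{MF}}.
\begin{enumerate}[\rm 1.]
\item Let $N$ be the reduction modulo $f$ of
\begin{multline*}
\cdots\xrightarrow{g_\od}G_\ev\xrightarrow{g_\ev}G_\od\xrightarrow{g_\od}G_\ev\\
\xrightarrow{n_4}M_2\oplus K_3\xrightarrow{n_3}M_{1,2}\oplus K_2\xrightarrow{n_2}K_1\xrightarrow{n_1}K_0,
\end{multline*}
where $n_1=-d$, $n_2=\begin{bmatrix}r\beta+sd&\ -d\end{bmatrix}$,
\[
n_3=\begin{bmatrix}p_{1,2}\,d&0\\ r\beta-Y&-d\end{bmatrix},\quad\text{and}\quad
n_4=\begin{bmatrix}rX+s&\alpha&d&0\\ 0&-s&r\beta&-d\end{bmatrix}.
\]
Then $N$ is a free $\Pbar$-resolution of $\Pbar/\mfK\Pbar$.
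\item Suppose that $r$ is a unit. Let $\acute N$ be the reduction modulo $f$ of
\[
\cdots\xrightarrow{\acute g_\ev}\acute G_\od\xrightarrow{\acute g_\od}\acute G_\ev\xrightarrow{\acute g_\ev}\acute G_\od
\xrightarrow{\acute n_3}M_{1,2}\oplus K_2\xrightarrow{n_2}K_1\xrightarrow{n_1}K_0,
\]
where $\acute n_3$ is the first column of $n_3$. Then $\acute N$ is a free $\Pbar$-resolution of $\Pbar/\mfK\Pbar$.
\end{enumerate}
\end{theorem}

\begin{proof}
Grade $L=M\oplus K$ by $L_n=M_{n-1}\oplus K_n$. The map $D$ of Lemma~\ref{square} is $\ell+\rho$, where
\[
\ell=\begin{bmatrix}d&0\\ r\beta&-d\end{bmatrix}
\qquad\text{and}\qquad
\rho=\begin{bmatrix}s+rh&\alpha\\ 0&-s\end{bmatrix}
\]
have degrees $-1$ and $1$. The complex $(L,\ell)$ is the mapping cone of $r\beta$. By (\ref{f}), $r\beta$ lifts the injection $f:P/(\mfK:f)\to P/\mfK$; hence $(L,\ell)$ resolves $P/(\mfK,f)$. Lemma~\ref{shamash} now gives a free $\Pbar$-resolution $\overline T$ of $\Pbar/\mfK\Pbar$. We work modulo $f$ for the rest of the proof and omit the bars. One has
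\begin{gather*}
T_0=K_0,\qquad T_1=M_0\oplus K_1,\qquad T_2=K_0\oplus M_1\oplus K_2,\\
T_3=M_0\oplus K_1\oplus M_2\oplus K_3,
\end{gather*}
and, for $n\ge4$, $T_n$ is the whole even or odd part of $L$. Each $t_n$ is the submatrix of $D$ with source $T_n$ and target $T_{n-1}$. It remains to repeat the two cancellations of Section~\ref{secMF}.

1. Let $A$ be the sum of the copies of $K_0$ and $K_1$ in the modules $T_n$ with $n\ge2$, and let $B$ be the sum of all copies of $M_0$ and $M_{1,1}$. The block $A_n\to B_{n-1}$ is the isomorphism $\alpha$, and the remaining summands are the modules of $N$. Apply Lemma~\ref{cancel}. The differential has two kinds of components from $A$ to $N$. The first is $-s:K_1\to K_2$, in $t_n$ for odd $n\ge3$; it contributes $-Y$, as in \ref{MF1}. The second is $-s:K_0\to K_1$, in $t_2$ only; it contributes $sd:M_{1,2}\to K_1$. The resulting resolution is $N$.

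2. In $N$, let $A$ be the sum of all copies of $M_{3,1}$ and $M_4$, and let $B$ be the sum of all copies of $K_3$ and $K_4$. These begin in degrees four and three, respectively, and the block $A_n\to B_{n-1}$ is the isomorphism $r\beta$. The remaining summands are the modules of $\acute N$. As in \ref{MF2}, Lemma~\ref{cancel} adds $r^{-1}W$ to the differential in each even degree $n\ge4$, and makes no other correction. The resulting resolution is $\acute N$.
\end{proof}

\end{document}
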